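\documentclass{article}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\ev}{ev}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
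\newcommand{\fq}{\mathfrak{q}}

\title{Local constancy of normal cones and powers of determinantal ideals under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when the initial ideal of a given power of an ideal of maximal minors survives all small perturbations of the matrix, for an arbitrary matrix over a Noetherian local ring. V.~D.~Trung asked when one order of precision serves for all powers, and gave a criterion by heights for matrices of linear forms. We prove his criterion whenever the ideal is homogeneous, and show that it is false in general, even for a complete intersection in three variables. In general his conditions are equivalent to the existence of a precision growing linearly with the power, and linear growth is optimal. The main tool is a necessary and sufficient condition for the local constancy of the normal cone in any polynomial family of modules.
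\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies how the powers of an ideal in a local ring change when the data defining the ideal are altered by terms of high order. The main example is the ideal of maximal minors of a matrix whose entries are perturbed.

We begin with the results over a power series ring $R=\kappa[[x_1,\ldots,x_d]]$, where $\kappa$ is any field and $\fm$ is the maximal ideal. Let $\varphi$ be an $m\times n$ matrix over $R$ with $1\le m\le n$, let $I_j(\varphi)$ be the ideal of its $j\times j$ minors, and put $I=I_m(\varphi)$. Write $\ini(\cdot)$ for the ideal of initial forms. We call the power $I^k$ \emph{$N$-stable} if
\[\ini\big(I_m(\varphi')^k\big)=\ini\big(I^k\big)\qquad\text{for all }\varphi'\equiv\varphi \bmod \fm^N,\]
and \emph{stable} if it is $N$-stable for some $N$. Stability is equivalent to the Hilbert function of $R/I^k$ being a locally constant function of the matrix at $\varphi$.

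\begin{thm}\label{intro_fixed}
Let $k\ge 1$. The power $I^k$ is stable if and only if
\[\hgt I_j(\varphi)\ge \min\big\{d,\ \min(k,m-j+1)(n-m)+1\big\}\qquad\text{for }1\le j\le m.\]
In particular all powers of $I$ are stable if and only if $I^m$ is stable, and this happens exactly when
\begin{equation}\label{heights}
\hgt I_j(\varphi)\ge \min\big\{d,\ (m-j+1)(n-m)+1\big\}\qquad\text{for }1\le j\le m.\tag{H}
\end{equation}
\end{thm}

\begin{thm}\label{intro_growth}
Suppose that \eqref{heights} holds. Then there is an integer $c$ such that $I^k$ is $ck$-stable for every $k\ge 1$. If moreover $I$ can be generated by homogeneous polynomials, of any degrees, then there is an integer $N$ such that every power of $I$ is $N$-stable.
\end{thm}

\begin{thm}\label{intro_example}
Let $R=\kappa[[x,y,w]]$ and $\varphi=(\,yw^2\ \ \ y^2-w^4\,)$, a $1\times 2$ matrix satisfying \eqref{heights}. Put
\[I=(yw^2,\ y^2-w^4)\qquad\text{and}\qquad I'=(yw^2+x^N,\ y^2-w^4).\]
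If $3\le N\le 2k+2$, then $R/I^k$ and $R/I'^k$ have different Hilbert functions. Hence no $N$ makes all powers of $I$ $N$-stable, and the linear growth in Theorem \ref{intro_growth} cannot be improved.
\end{thm}

The first two theorems are deduced from a statement about arbitrary families. Let $R$ now be any Noetherian local ring, let $J$ be a proper ideal, and take initial forms and congruences with respect to the powers of $J$. Put $P=R[X_1,\ldots,X_q]$. A point $a\in R^q$ makes $R$ into a $P$-module $R_a$, and a submodule $U\subseteq P^r$ specialises to a submodule $U(a)\subseteq R^r$.

\begin{thm}[$=$ Theorem \ref{criterion}]\label{intro_criterion}
The following are equivalent:
\begin{enumerate}
\item there is an $N$ such that $\ini(U(a'))=\ini(U(a))$ for all $a'\equiv a\bmod J^N$;
\item the module $\Tor_1^P(P^r/U,R_a)$ is killed by a power of $J$.
\end{enumerate}
\end{thm}

No hypothesis is made on the singularities of $R$, on its characteristic or on its residue field. Accordingly Theorem \ref{intro_fixed} holds over every Noetherian local ring once heights are replaced by depths (Theorem \ref{maximal_minors}). We also treat minors that are not maximal (Theorem \ref{smaller_minors}).

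Although the initial ideals of the powers may require unbounded precision, the special fibre of the blowup does not.

\begin{cor}[see Theorem \ref{rees}]
Let $\varphi$ be a matrix of power series satisfying \eqref{heights}. There is an integer $c$ such that for all $e\ge 1$ and all $\varphi'\equiv \varphi\bmod \fm^{e+c}$, the Rees algebras of $I_m(\varphi)$ and $I_m(\varphi')$ are isomorphic modulo $\fm^e$. In particular the two ideals have isomorphic fibre cones and the same analytic spread, and their $k$-th powers have the same number of generators for every $k$.
\end{cor}

Questions of this kind arise when power series are replaced by their truncations. For isolated singularities a long enough truncation often gives an isomorphic ring, by work going back to Samuel; see \cite{CS}. In general it does not, and one asks instead which invariants are retained.

For an ideal generated by a filter-regular sequence $f_1,\ldots,f_q$, Srinivas and Trivedi \cite{ST} proved that the Hilbert function is stable when the quotient is generalised Cohen--Macaulay. Ma, Quy and Smirnov \cite{MQS} removed that hypothesis, and Quy and N.~V.~Trung \cite{QT} extended the result to arbitrary $J$. The last two authors also proved a converse, under the assumption that every initial segment $f_1,\ldots,f_i$ is stable. Perturbations of complexes were studied by Eisenbud \cite{Eis}, and later by Conrad and de Jong \cite{CdJ}. The implication $(2)\Rightarrow(1)$ in Theorem \ref{intro_criterion} is a variant of these results and is proved by their Artin--Rees method. The new part is $(1)\Rightarrow(2)$.

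For determinantal ideals the closest work is that of V.~D.~Trung \cite{Tr}. He asks when a single $N$ preserves the initial ideals of all powers of $I_m(\varphi)$. For a matrix of linear forms with $\hgt I=n-m+1$, he shows that this happens if and only if \eqref{heights} holds. In that case he proves that $N=2$ works, and compares the Rees algebras and fibre cones. For the same matrices he proves that the inequalities of Theorem \ref{intro_fixed} are sufficient for a given range of powers \cite[Proposition 3.2]{Tr}. We follow him in combining the resolutions of Akin, Buchsbaum and Weyman with the acyclicity lemma.

Our results remove the assumptions on the entries, on the height of $I$ and on the ring, and they show precisely what \eqref{heights} controls. For Trung's question they give a complete answer whenever the algebra $\bigoplus_k\ini(I^k)$ is finitely generated. Without that assumption \eqref{heights} is still necessary, but we show that no condition on the loci $V(I_j(\varphi))$ can be both necessary and sufficient (Remark \ref{no_criterion}). We do not give a criterion of another kind for a single $N$ in that case, and we do not make the constants explicit.

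\subsection{Layout}
Section \ref{section_families} defines stability for a family of submodules and collects its elementary properties. Section \ref{section_criterion} proves Theorem \ref{intro_criterion}.

Section \ref{section_powers} treats all powers of an ideal simultaneously. It contains the linear bound, the comparison of Rees algebras and the finite generation criterion.

Section \ref{section_minors} applies these results to determinantal ideals, and Section \ref{section_example} proves Theorem \ref{intro_example}. The appendix contains the lemma on perturbed complexes used in Sections \ref{section_criterion} and \ref{section_powers}.

\subsection{Notation and conventions}
Throughout, $(R,\fm)$ is a Noetherian local ring and $J\subseteq \fm$ is an ideal. We set $J^\nu=R$ for $\nu\le 0$. The unit ideal has infinite height.

For an $R$-module $F$ we write $\gr F=\bigoplus_{\nu\ge 0}J^\nu F/J^{\nu+1}F$. The \emph{initial module} of a submodule $V\subseteq F$ is
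\[\ini(V)=\bigoplus_{\nu\ge0}\frac{(V\cap J^\nu F)+J^{\nu+1}F}{J^{\nu+1}F}=\ker\big(\gr F\to \gr(F/V)\big).\]
The \emph{order} $\ord y$ of $y\in F$ is the supremum of the $\nu$ with $y\in J^\nu F$.

A module is called \emph{torsion} if each of its elements is killed by a power of $J$. For a finitely generated $R$-module this means that its localisation vanishes at each prime $\fp\not\supseteq J$. We write $V^{\mathrm{sat}}\subseteq F$ for the preimage of the largest torsion submodule of $F/V$.

We put $P=R[X_1,\ldots,X_q]$, and $R_a=P/(X_1-a_1,\ldots,X_q-a_q)$ for $a\in R^q$. The Rees algebra of an ideal $I$ is $\Rees(I)=\bigoplus_{k\ge0}I^k$.

\section{Families of ideals and modules}\label{section_families}

A perturbation of the entries of a matrix does not change its minors independently of one another. We therefore regard the minors as polynomials in the entries, and move the point at which they are evaluated.

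\begin{defn}\label{def_stable}
Let $U\subseteq P^r$ be a submodule and $a\in R^q$. Put $U(a)=\{\Phi(a):\Phi\in U\}\subseteq R^r$. We say that $U$ is \emph{$N$-stable at $a$} if
\[\ini(U(a'))=\ini(U(a))\qquad\text{for all }a'\in R^q\text{ with }a'\equiv a\bmod J^N,\]
and \emph{stable at $a$} if this holds for some $N$.
\end{defn}

\begin{example}
If $U=(X_1,\ldots,X_q)\subseteq P$, then $U(a)=(a_1,\ldots,a_q)$, and we are perturbing the generators of an ideal freely. If the variables are the entries of an $m\times n$ matrix $X$ and $U=I_m(X)^k$, then $a$ is a matrix $\varphi$ and $U(a)=I_m(\varphi)^k$. With $J=\fm$ this gives the notion used in the introduction.
\end{example}

\begin{prop}\label{basic}
Let $V,V'\subseteq R^r$ and $U\subseteq P^r$ be submodules, and let $a\in R^q$.
\begin{enumerate}
\item If $V+J^NR^r=V'+J^NR^r$, then $\ini(V)$ and $\ini(V')$ agree in degrees less than $N$. The same holds with any $R$-module in place of $R^r$.
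\item If $\ini(V)$ is generated in degrees at most $c$, then $V\cap J^\nu R^r\subseteq J^{\nu-c}V$ for all $\nu$.
\item There is an $N$ such that $\ini(U(a))\subseteq\ini(U(a'))$ for all $a'\equiv a\bmod J^N$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The degree $\nu$ part of $\ini(V)$ depends only on $V+J^{\nu+1}R^r$.

(2) We may assume $\nu\ge c$. Writing an initial form in terms of the generators gives
\[V\cap J^\nu R^r\subseteq J^{\nu-c}V+(V\cap J^{\nu+1}R^r).\]
Iterate this and apply Krull's intersection theorem to $R^r/J^{\nu-c}V$.

(3) Take $c$ as in (2) for $V=U(a)$, and let $N>c$. An element of $U(a)\cap J^\nu R^r$ has the form $\Phi(a)$ with $\Phi\in J^{\nu-c}U$, and then $\Phi(a')-\Phi(a)\in J^{\nu+1}R^r$.
\end{proof}

\begin{remark}
Suppose that $J$ is $\fm$-primary. By (3), $U$ is stable at $a$ if and only if $R^r/U(a')$ and $R^r/U(a)$ have the same Hilbert function with respect to $J$ for all $a'$ close enough to $a$.
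\end{remark}

We also need the rigidity of the modules that appear in Theorem \ref{intro_criterion}.

\begin{lemma}\label{rigid}
Let $M$ be a finitely generated $P$-module. If $\Tor_1^P(M,R_a)$ is torsion, then so is $\Tor_i^P(M,R_a)$ for every $i\ge1$.
\end{lemma}
\begin{proof}
These are the Koszul homology modules of $X_1-a_1,\ldots,X_q-a_q$ on $M$. Their localisations at $\fp\subseteq R$ are computed over the local ring of $P$ at the preimage of $\fp$ under $P\to R_a$. Over a Noetherian local ring, vanishing of the first Koszul homology of a finitely generated module implies vanishing of all the higher ones \cite[Corollary 1.6.19]{BH}.
\end{proof}

\section{A criterion for stability}\label{section_criterion}

The goal of this section is the following result.

\begin{thm}\label{criterion}
A submodule $U\subseteq P^r$ is stable at $a\in R^q$ if and only if $\Tor_1^P(P^r/U,R_a)$ is torsion.
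\end{thm}

For the necessity we test stability at the points $a+\varepsilon^jt$, where $t\in R^q$ and $j\to\infty$. The element $\varepsilon$ will be superficial, in the following sense.

\begin{lemma}\label{superficial}
Let $M$ be a finitely generated $R$-module and let $\fp\not\supseteq J$ be a prime. There are $s\ge1$ and $\varepsilon\in J^s\setminus\fp$ with the following property: for every $y\in M$, either $y$ is killed by a power of $\varepsilon$, or $\ord(\varepsilon^ey)-se$ is bounded as $e\to\infty$.
\end{lemma}
\begin{proof}
Let $G_+$ be the ideal of $\gr R$ generated by the elements of positive degree. By homogeneous prime avoidance there is a class $\bar\varepsilon\in J^s/J^{s+1}$, for some $s\ge1$, lying in no associated prime of $\gr M$ that does not contain $G_+$. The kernel of $\bar\varepsilon$ on $\gr M$ is then killed by a power of $G_+$, so it vanishes in all degrees at least some $b$. As $J^{s+1}\not\subseteq\fp$, we can lift $\bar\varepsilon$ to an element $\varepsilon\in J^s\setminus\fp$.

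Multiplication by $\varepsilon$ raises the order of every nonzero element of $J^bM$ by exactly $s$. So if $\varepsilon^by\neq0$, then $\ord(\varepsilon^ey)-se$ is constant for $e\ge b$.
\end{proof}

Translating the variables, we may take $a=0$. Put $\fn=(X_1,\ldots,X_q)\subseteq P$. The main step is to show that stability forces the lowest Taylor coefficients of any element of $U$ into $U(0)$, up to a power of $\varepsilon$.

\begin{prop}\label{taylor}
Suppose that $U$ is stable at $0$. Let $\varepsilon\in J^s$ be as in Lemma \ref{superficial} for $M=R^r/U(0)$. Then for every $l\ge1$ and $\Psi\in U\cap\fn^lP^r$, there is an $e\ge0$ with
\[\varepsilon^e\Psi\in \fn^lU+(U\cap\fn^{l+1}P^r).\]
\end{prop}
\begin{proof}
Let $U$ be $N$-stable at $0$, and let $\ini(U(0))$ be generated in degrees at most $c$. By Proposition \ref{basic}(2),
\begin{equation}\label{uniformAR}
U(a')\cap J^\nu R^r\subseteq J^{\nu-c}U(a')\qquad\text{for all $\nu$ and all }a'\equiv0\bmod J^N.
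\end{equation}
Let $H$ be the homogeneous part of $\Psi$ of degree $l$ in the variables $X$, and let $\overline H$ be its image in $M[X_1,\ldots,X_q]$.

Fix $t\in R^q$, and put $a'=\varepsilon^jt$ with $sj\ge N$. Then
\[\Psi(a')\equiv\varepsilon^{jl}H(t)\mod J^{sj(l+1)}R^r.\]
In particular $\Psi(a')\in U(a')\cap J^{sjl}R^r$. By \eqref{uniformAR} we can write $\Psi(a')=\Phi(a')$ with $\Phi\in J^{sjl-c}U$. Now $\Phi(0)\in U(0)$ and $\Phi(a')-\Phi(0)\in J^{sj(l+1)-c}R^r$. Therefore
\[\varepsilon^{jl}\,\overline H(t)\in J^{sjl+(sj-c)}M.\]
This holds for all large $j$, while $\overline H(t)$ does not depend on $j$. By the choice of $\varepsilon$, the element $\overline H(t)$ is killed by a power of $\varepsilon$.

Thus $\overline H$, regarded as a polynomial with coefficients in $M[1/\varepsilon]$, vanishes at every point of $R^q$. Since $\varepsilon\in\fm$, the differences $\varepsilon^i-\varepsilon^{i'}$ with $i\ne i'$ are units of $R[1/\varepsilon]$. Applying the Vandermonde determinant one variable at a time, we see that all coefficients of $\overline H$ vanish in $M[1/\varepsilon]$.

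So for some $e$ we have $\varepsilon^eH=\sum_{|\alpha|=l}X^\alpha\Phi_\alpha(0)$ with $\Phi_\alpha\in U$. The element $\varepsilon^e\Psi-\sum_{|\alpha|=l}X^\alpha\Phi_\alpha$ then lies in $U\cap\fn^{l+1}P^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $U$ is stable at $a=0$. We have
\[\Tor_1^P(P^r/U,R_0)=(U\cap\fn P^r)/\fn U.\]
Let $\fp\not\supseteq J$ be a prime, and choose $\varepsilon\notin\fp$ by Lemma \ref{superficial} for $M=R^r/U(0)$. By the Artin--Rees lemma over $P$, there is an $l$ with $U\cap\fn^lP^r\subseteq\fn U$. Applying Proposition \ref{taylor} in degrees $1,\ldots,l-1$, we find that each element of $U\cap\fn P^r$ is multiplied into $\fn U$ by a power of $\varepsilon$. Hence the Tor module vanishes at $\fp$, and so it is torsion.

Conversely, suppose that $\Tor_1^P(P^r/U,R_a)$ is torsion. Choose an exact sequence $P^{r_2}\to P^{r_1}\to P^r$ whose second map has image $U$. Its specialisation at $a$ has torsion homology in the middle. If $a'\equiv a\bmod J^N$, its specialisation at $a'$ is a complex congruent to this one modulo $J^N$. Lemma \ref{complexes}(a), with $S=R$, shows that $U$ is stable at $a$.
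\end{proof}

For $U=(X_1,\ldots,X_q)$ the Tor module is the first Koszul homology of $a$ on $R$. This gives a converse to the theorem of \cite{MQS,QT} with no assumption on initial segments.

\begin{cor}
The initial ideal of $(f_1,\ldots,f_q)$ is unchanged by all sufficiently small $J$-adic perturbations of the $f_i$ if and only if $f_1,\ldots,f_q$ is a regular sequence in $R_\fp$ for every prime $\fp$ that contains the $f_i$ and does not contain $J$.
\end{cor}

\section{Powers and blowups}\label{section_powers}

In this section $\fa=(G_1,\ldots,G_v)\subseteq P$ is an ideal and $a\in R^q$ is a point, and we assume that \emph{every power of $\fa$ is stable at $a$}. For another point $a'$ we write
\[g_i=G_i(a),\qquad g_i'=G_i(a'),\qquad I=\fa(a),\qquad I'=\fa(a').\]
Let $S=R[T_1,\ldots,T_v]$, graded by the degree in $T$. Let $L$ and $L'$ be the kernels of the graded surjections $S\to\Rees(I)$ and $S\to\Rees(I')$ given by $T_i\mapsto g_i$ and $T_i\mapsto g_i'$.

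\subsection{A linear bound}
The algebras $\bigoplus_k\fa^k$ and $\bigoplus_k\fa^k/\fa^{k+1}$ are graded quotients of $P[T_1,\ldots,T_v]$. Tensoring them over $P$ with $R_{a'}$ gives quotients $S/K'$ and $S/Q'$, where
\[K'\subseteq L'\qquad\text{and}\qquad Q'=K'+I'S.\]
For $a'=a$ we write $K$ and $Q$.

\begin{prop}\label{presentations}
There are integers $b, N_0\ge1$ such that the following hold for all $a'\equiv a\bmod J^{N_0}$:
\begin{enumerate}
\item $\ini(K')=\ini(K)$ and $L'\cap J^bS\subseteq K'$;
\item $I'^k\cap J^\nu\subseteq J^{\nu-bk}I'^k$ for all $k,\nu\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{criterion} and Lemma \ref{rigid}, the modules $\Tor_i^P(P/\fa^k,R_a)$ are torsion for all $i\ge1$ and all $k$. Hence so are $\Tor_1^P(\fa^k,R_a)$ and $\Tor_1^P(\fa^k/\fa^{k+1},R_a)$.

Take graded resolutions of $\bigoplus\fa^k$ and $\bigoplus\fa^k/\fa^{k+1}$ by finitely generated free $P[T]$-modules, both beginning with $P[T]$. These are also free resolutions over $P$, so their specialisations compute $\Tor^P$. We may therefore apply Lemma \ref{complexes} to both specialisations at $a$. Let $b$ and $N_0$ be constants that serve for both.

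By part (d) of that lemma, $\Tor_1^P(\fa^k/\fa^{k+1},R_{a'})$ is torsion for every $k$. By induction on $k$, so is
\[\Tor_1^P(P/\fa^k,R_{a'})=\ker(\fa^k\otimes_PR_{a'}\to R)=L'_k/K'_k.\]
Thus $L'\subseteq K'^{\,\mathrm{sat}}$, and (1) follows from parts (a) and (c).

For (2) it suffices, by induction on $k$, to prove that
\[I'^{k+1}\cap J^\nu I'^k\subseteq J^{\nu-b}I'^{k+1}.\]
We may assume that $\nu\ge b$. An element of the left side is $\Phi(g')$ with $\Phi\in J^\nu S_k$. Since $\Phi(g')\in I'\cdot I'^k$, we have $\Phi\in L'+I'S\subseteq Q'^{\,\mathrm{sat}}$. Part (c) gives $\Phi\in Q'$, and then part (b) gives $\Phi\in J^{\nu-b}Q'_k$. Evaluation at $g'$ maps $Q'_k$ into $I'^{k+1}$, which proves the inclusion.
\end{proof}

For a fixed ideal, an Artin--Rees bound linear in $k$ is due to Swanson \cite{Sw}. What we need from (2) is that one constant serves for all nearby ideals.

\begin{thm}\label{linear}
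There is an integer $c$ such that $\fa^k$ is $ck$-stable at $a$ for every $k\ge1$.
\end{thm}
\begin{proof}
Take $c=\max(N_0,b+1)$ and $a'\equiv a\bmod J^{ck}$. By Proposition \ref{presentations}(2), an element of $I'^k\cap J^\nu$ has the form $\Phi(g')$ with $\Phi\in J^{\nu-bk}S_k$. Then $\Phi(g)\in I^k$, and $\Phi(g)-\Phi(g')\in J^{\nu+1}$ because $ck>bk$. Hence $\ini(I'^k)\subseteq\ini(I^k)$. The proposition also applies to $a$ itself, so the same argument gives the opposite inclusion.
\end{proof}

\subsection{Local constancy of the Rees algebra}

\begin{thm}\label{rees}
There is an integer $c$ such that for all $e\ge1$ and all $a'\equiv a\bmod J^{e+c}$ we have
\[L+J^eS=L'+J^eS\qquad\text{and}\qquad\ini(L)=\ini(L').\]
In particular $\Rees(I)\otimes_RR/J^e\cong\Rees(I')\otimes_RR/J^e$ and $\gr\Rees(I)\cong\gr\Rees(I')$.
\end{thm}
\begin{proof}
Let $a'\equiv a\bmod J^N$ with $N\ge N_0$. The constants introduced below do not depend on $a'$ or $N$.

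Suppose that $L$ is generated by homogeneous elements of degree at most $k_0$. If $\Phi$ is one of them, of degree $k$, then
\[\Phi(g')=\Phi(g')-\Phi(g)\in I'^k\cap J^N\subseteq J^{N-bk_0}I'^k.\]
It follows that $L\subseteq L'+J^{N-bk_0}S$.

Conversely, let $\Phi\in L'$ be homogeneous. Proposition \ref{presentations}(1) gives
\[J^b\Phi\subseteq K'\subseteq K+J^NS.\]
If $z_1,\ldots,z_h$ generate $J^b$, then $y\mapsto(z_1y,\ldots,z_hy)$ is an injective map $S/K^{\mathrm{sat}}\to(S/K^{\mathrm{sat}})^h$. The Artin--Rees lemma for its image gives a constant $b_1\ge 0$ such that
\[\Phi=\Phi_1+\Phi_2\qquad\text{with}\qquad\Phi_1\in K^{\mathrm{sat}},\quad\Phi_2\in J^{N-b_1}S.\]
We may take both summands homogeneous of the same degree as $\Phi$. The element $\Phi_1(g)$ of $R$ is killed by a power of $J$, and
\[\Phi_1(g)=\Phi(g)-\Phi(g')-\Phi_2(g)\in J^{N-b_1}.\]
By Artin--Rees again, the largest torsion ideal of $R$ meets some power $J^{b_2}$ in zero. So if $N\ge b_1+b_2$, then $\Phi_1\in L$. This shows that $L'\subseteq L+J^{N-b_1}S$.

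Now take $c=N_0+bk_0+b_1+b_2+b$. For $N=e+c$ we obtain $L+J^{e+b}S=L'+J^{e+b}S$. This gives the first assertion, and shows that $\ini(L)$ and $\ini(L')$ agree in degrees less than $b$. In degrees at least $b$ both agree with $\ini(K)=\ini(K')$, by Proposition \ref{presentations}(1).
\end{proof}

\subsection{One order for all powers}
The \emph{initial algebra} of an ideal $I\subseteq R$ is
\[\mathcal{A}(I)=\bigoplus_{k\ge0}\ini(I^k)\,\tau^k\subseteq(\gr R)[\tau].\]
When it is finitely generated, finitely many powers control all the others. The proof is the usual lifting of relations for subalgebra bases \cite{RS}; for linear matrices compare \cite[Proposition 3.4]{Tr}.

\begin{prop}\label{finite_test}
Let $I\subseteq R$ be an ideal such that $\mathcal A(I)$ is a finitely generated $\gr R$-algebra. There is a $k_0\ge1$ such that any ideal $I'$ with $\ini(I'^k)=\ini(I^k)$ for $k\le k_0$ satisfies this equality for all $k$.
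\end{prop}
\begin{proof}
Choose generators $\bar h_i\tau^{k_i}$ of $\mathcal A(I)$, with $k_i\ge1$ and $\bar h_i$ homogeneous of degree $\nu_i$. They define a bigraded surjection $\pi:(\gr R)[Y]\to\mathcal A(I)$. Choose $k_0\ge 1$ bounding the $k_i$ and the $\tau$-degrees of a finite set of bihomogeneous generators of $\ker\pi$.

Given $I'$, lift $\bar h_i$ to $h_i\in I'^{k_i}\cap J^{\nu_i}$. Taking products shows that $\ini(I^k)\subseteq\ini(I'^k)$ for all $k$. Grade $E=R[Y]$ by $\deg Y_i=k_i$, and filter it by the ideals
\[E^\nu=\sum_\beta J^{\nu-\sum_i\beta_i\nu_i}\,Y^\beta.\]
The associated graded ring is $(\gr R)[Y]$. The homomorphism $\ev:E\to R$ with $Y_i\mapsto h_i$ maps $E_k^\nu=E_k\cap E^\nu$ into $I'^k\cap J^\nu$, and induces $\pi$ on the graded pieces.

For $k\le k_0$, the hypothesis gives $I'^k\cap J^\nu=\ev(E_k^\nu)+(I'^k\cap J^{\nu+1})$. Iteration and Krull's intersection theorem yield
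\begin{equation}\label{strict}
I'^k\cap J^\nu=\ev(E_k^\nu)\qquad(k\le k_0).
\end{equation}
The case $k=1$, $\nu=0$ shows that $\ev(E_1)=I'$, and hence $\ev(E_k)=I'^k$ for all $k$.

Lift one of the chosen generators of $\ker\pi$, of bidegree $(k,\nu)$, to $E_k^\nu$. Its image under $\ev$ lies in $I'^k\cap J^{\nu+1}$. By \eqref{strict} the lift can be corrected by an element of $E_k^{\nu+1}$ so that it lies in $\ker\ev$. Consequently every bihomogeneous element of $\ker\pi$ has such a lift.

Now let $k$ be arbitrary and $y\in I'^k\cap J^\nu$. Write $y=\ev(\Phi)$ with $\Phi\in E_k^l$, starting with $l=0$. If $l<\nu$, the class of $\Phi$ in $E_k^l/E_k^{l+1}$ lies in $\ker\pi$. Subtracting its lift in $\ker\ev$ replaces $l$ by $l+1$. We eventually reach $l=\nu$, and then the class of $y$ in $J^\nu/J^{\nu+1}$ belongs to $\ini(I^k)$.
\end{proof}

We return to the ideal $\fa$, all of whose powers are stable at $a$.

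\begin{thm}\label{single}
If $\mathcal A(I)$ is finitely generated over $\gr R$, then there is an $N$ such that every power of $\fa$ is $N$-stable at $a$.
\end{thm}
\begin{proof}
Take $k_0$ as in Proposition \ref{finite_test}, and an $N$ that works for $\fa,\ldots,\fa^{k_0}$.
\end{proof}

\section{Powers of determinantal ideals}\label{section_minors}

We now make Theorem \ref{criterion} numerical for families defined over $\mathbb Z$ or over a field. Let $\Lambda$ be $\mathbb Z$ or a subfield of $R$, and put $A=\Lambda[X_1,\ldots,X_q]$. A point $a\in R^q$ gives a homomorphism $A\to R$.

\begin{prop}\label{pd}
Let $\fb\subseteq A$ be an ideal with $A/\fb$ flat over $\Lambda$. Then $\fb P$ is stable at $a$ if and only if
\[\pd_{A_\fq}(A/\fb)_\fq\le\depth R_\fp\]
for every prime $\fp\not\supseteq J$ of $R$ whose preimage $\fq\subseteq A$ contains $\fb$.
\end{prop}
\begin{proof}
By flatness, a free resolution of $A/\fb$ remains exact after applying $-\otimes_\Lambda R$. So $\Tor_i^P(P/\fb P,R_a)=\Tor_i^A(A/\fb,R)$. By Theorem \ref{criterion} and Lemma \ref{rigid}, stability means that these modules vanish at every $\fp\not\supseteq J$ for all $i\ge1$. This is automatic if $\fq\not\supseteq\fb$. Otherwise they are computed at $\fp$ by $F\otimes_{A_\fq}R_\fp$, where $F$ is the minimal free resolution of $(A/\fb)_\fq$. This resolution is finite because $A$ is regular.

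If the modules vanish at $\fp$, then $F\otimes R_\fp$ is a minimal free resolution over $R_\fp$, and the inequality follows from the Auslander--Buchsbaum formula.

Conversely, assume the inequalities, and suppose that $\fp\not\supseteq J$ is a minimal element of the union of the supports of the $\Tor_i$ with $i\ge1$. Then $F\otimes R_\fp$ is a complex of finite free modules of length at most $\depth R_\fp$, and its homology in positive degrees has finite length. The acyclicity lemma \cite[Corollaire I.1.9]{PS} says that such a complex has no homology in positive degrees. This is a contradiction.
\end{proof}

From now on the variables are the entries of an $m\times n$ matrix $X$, with $1\le m\le n$, and the point $a$ is a matrix $\varphi$ over $R$. We use the following standard localisation. Suppose that $X$ has rank $s$ over the residue field of a prime $\fq\subseteq A$, and let $\delta\notin\fq$ be an $s\times s$ minor. Its Schur complement $Y$ is an $(m-s)\times(n-s)$ matrix with entries in $\fq A[1/\delta]$. The ring $A[1/\delta]$ is a polynomial ring in these entries over a localised polynomial ring over $\Lambda$, and
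\begin{equation}\label{schur}
I_t(X)A[1/\delta]=I_{t-s}(Y)A[1/\delta]\qquad(t>s).
\end{equation}
Thus a free resolution of $\Lambda[Y]/I_{t-s}(Y)^k$ whose differentials have entries in $(Y)$ induces the minimal free resolution of $(A/I_t(X)^k)_\fq$.

\subsection{Maximal minors}
We need the following result of Akin, Buchsbaum and Weyman.

\begin{thm}[{\cite[Theorem 5.4]{ABW}}]\label{abw}
For $k\ge1$, the module $\mathbb Z[X]/I_m(X)^k$ has a graded free resolution of length exactly $\min(k,m)(n-m)+1$, whose differentials have entries in $(X)$, and which remains a resolution after tensoring over $\mathbb Z$ with any commutative ring. In particular this module is flat over $\mathbb Z$.
\end{thm}

\begin{thm}\label{maximal_minors}
Let $\varphi$ be an $m\times n$ matrix over $R$, and let $k\ge1$. Then $I_m(X)^k$ is stable at $\varphi$ if and only if
\[\depth R_\fp\ge\min(k,m-j+1)(n-m)+1\]
for all $1\le j\le m$ and all primes $\fp$ that contain $I_j(\varphi)$ and do not contain $J$.
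\end{thm}
\begin{proof}
Take $\Lambda=\mathbb Z$. Suppose that $\varphi$ has rank $s<m$ at $\fp$, and let $\fq$ be the preimage of $\fp$. By \eqref{schur} and Theorem \ref{abw} applied to $Y$,
\[\pd_{A_\fq}(A/I_m(X)^k)_\fq=\min(k,m-s)(n-m)+1.\]
By Proposition \ref{pd}, stability means that this number is at most $\depth R_\fp$ for every such $\fp\not\supseteq J$. Now $\fp\supseteq I_j(\varphi)$ exactly when $j\ge s+1$, and the strongest of the stated inequalities at $\fp$ is the one with $j=s+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{intro_fixed} and \ref{intro_growth}]
Here $R=\kappa[[x_1,\ldots,x_d]]$ and $J=\fm$, so $\depth R_\fp=\hgt\fp$. Every nonmaximal prime containing $I_j(\varphi)$ has height at least $h$ if and only if $\hgt I_j(\varphi)\ge\min(d,h)$. So Theorem \ref{maximal_minors} gives the criterion for $I^k$. These inequalities become stronger as $k$ increases and equal \eqref{heights} for $k\ge m$. This proves Theorem \ref{intro_fixed}.

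Under \eqref{heights}, the results of Section \ref{section_powers} therefore apply to $\fa=I_m(X)P$, and Theorem \ref{linear} gives the linear bound. Suppose that $I=I_0R$ for a homogeneous ideal $I_0\subseteq\kappa[x_1,\ldots,x_d]$. Then $\ini(I^k)=I_0^k$, so $\mathcal A(I)=\Rees(I_0)$ is finitely generated, and Theorem \ref{single} applies.
\end{proof}

\subsection{Smaller minors}
For minors that are not maximal, the condition is that all the lower ideals of minors have their generic grade away from $V(J)$.

\begin{thm}\label{smaller_minors}
Suppose that $R$ contains a field $\kappa$, and let $1\le t<m\le n$. All powers of $I_t(X)$ are stable at $\varphi$ if and only if
\[\depth R_\fp\ge(m-j+1)(n-j+1)\]
for all $1\le j\le t$ and all primes $\fp$ that contain $I_j(\varphi)$ and do not contain $J$. In that case Theorems \ref{linear}, \ref{rees} and \ref{single} apply to $I_t(\varphi)$.
\end{thm}
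\begin{proof}
Take $\Lambda=\kappa$, and suppose that $\varphi$ has rank $s<t$ at $\fp$. By \eqref{schur}, the projective dimension in Proposition \ref{pd} is that of $\kappa[Y]/I_{t-s}(Y)^k$. It is at most the number $(m-s)(n-s)$ of variables.

Since $1\le t-s<m-s$, the algebra generated by the minors of $Y$ of size $t-s$ has dimension $(m-s)(n-s)$ \cite[(10.16)]{BV}. This dimension is the analytic spread of $I_{t-s}(Y)$ at the origin. Burch's inequality \cite{Bu} states that the analytic spread of a proper ideal $\fb$ in a Noetherian local ring $B$ is at most $\dim B-\min_k\depth B/\fb^k$. So $\kappa[Y]/I_{t-s}(Y)^k$ has depth zero at the origin for some $k$, and its projective dimension is then $(m-s)(n-s)$.

Hence all powers are stable if and only if $\depth R_\fp\ge(m-s)(n-s)$ for each such $\fp\not\supseteq J$. As before, this is equivalent to the stated inequalities.
\end{proof}

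\section{Failure of uniformity}\label{section_example}

We now show that linear growth really occurs.

\begin{proof}[Proof of Theorem \ref{intro_example}]
Put $u=w^2$, $f=yu$ and $g=y^2-u^2$, so that $I=(f,g)$ and $I'=(f+x^N,g)$. The radical of $I$ is $(y,w)$, so $\hgt I=2$ and \eqref{heights} holds.

We first construct an element of $I'^k$ with an unexpected initial form. We have
\[u^2\cdot y=fu\qquad\text{and}\qquad u^2\cdot u=fy-gu.\]
Define forms $A_k,B_k\in\mathbb Z[F,G]$ of degree $k$ by $A_0=0$, $B_0=1$ and
\[A_{k+1}=FB_k,\qquad B_{k+1}=FA_k-GB_k.\]
By induction,
\[u^{2k+1}=A_k(f,g)\,y+B_k(f,g)\,u.\]
The recursion also gives $B_k\equiv(-G)^k\bmod F$, and hence $\partial A_k/\partial F\equiv(-G)^{k-1}\bmod F$ for $k\ge1$.

Consider
\[h=A_k(f+x^N,g)\,y+B_k(f+x^N,g)\,u\ \in I'^k.\]
Expanding in powers of $x^N$ gives $h=\sum_{i=0}^kx^{Ni}h_i$, where $h_i$ is a form of degree $2k+1-2i$ in $y$ and $u$. Put $\nu=N+2k$. We examine the terms modulo $\fm^\nu$.
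\begin{itemize}
\item We have $h_0=w^{4k+2}$, which lies in $\fm^\nu$ because $N\le 2k+2$.
\item We have $h_1=(\partial A_k/\partial F)(f,g)\,y+(\partial B_k/\partial F)(f,g)\,u\equiv(-1)^{k-1}y^{2k-1}\bmod u$. Every other monomial of $h_1$ involves $u=w^2$ and so has order at least $2k$. Thus $x^Nh_1\equiv(-1)^{k-1}x^Ny^{2k-1}\bmod\fm^\nu$.
\item For $i\ge2$, the order of $x^{Ni}h_i$ is at least $2k+1+i(N-2)\ge\nu$, because $N\ge3$.
\end{itemize}
Therefore
\begin{equation}\label{extra}
x^Ny^{2k-1}\in I'^k+\fm^\nu.
\end{equation}

It remains to compare lengths. Let $R_0=\kappa[[y,w]]$, with maximal ideal $\fm_0$, and let $I_0=(f,g)R_0$. For an $\fm$-primary ideal $\fb\subseteq R$, put
\[\fb_i=\{z\in R_0: zx^i\in\fb+(x^{i+1})\}.\]
Filtering $R/\fb$ by the powers of $x$ shows that $\len(R/\fb)=\sum_{i\ge0}\len(R_0/\fb_i)$.

Take $\fb=I^k+\fm^\nu$ and $\fb'=I'^k+\fm^\nu$. Then $\fb_i=I_0^k+\fm_0^{\nu-i}$. The generators of $I'$ reduce to $f$ and $g$ modulo $x$, so $\fb_i\subseteq\fb_i'$ for every $i$. Since $I_0\subseteq\fm_0^2$, we have $\fb_N=\fm_0^{2k}$, whereas $y^{2k-1}\in\fb'_N$ by \eqref{extra}. Hence
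\[\len R/(I'^k+\fm^\nu)<\len R/(I^k+\fm^\nu).\qedhere\]
\end{proof}

\begin{remark}\label{no_criterion}
For this matrix, the least $N$ for which $I^k$ is $N$-stable lies between $2k+3$ and $ck$. On the other hand, the matrix $(\,y^2\ \ w^3\,)$ has the same vanishing locus, and by Theorem \ref{intro_growth} one order serves for all of its powers. So the existence of a single order is not determined by the loci $V(I_j(\varphi))$.
\end{remark}

\appendix
\section{Appendix: Perturbations of complexes}

The following lemma belongs to the circle of results in \cite{Eis,CdJ,MQS,QT}. We give a proof because we need it over a polynomial ring and with uniform constants.

\begin{lemma}\label{complexes}
Let $S=R[T_1,\ldots,T_v]$, with $v\ge0$, be graded by the degree in $T$. Let
\[F_2\xrightarrow{\,d_2\,}F_1\xrightarrow{\,d_1\,}F_0\]
be a complex of finitely generated graded free $S$-modules, with maps of degree zero and with torsion homology at $F_1$. There are integers $b,N_0\ge1$ with the following property. Let $d_2',d_1'$ be maps of degree zero forming a complex on the same modules, with $d_i'\equiv d_i\bmod J^{N_0}$. Put $V=\im d_1$ and $V'=\im d_1'$. Then:
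\begin{enumerate}
\item[(a)] $\ini(V')=\ini(V)$;
\item[(b)] $V'\cap J^\nu F_0\subseteq J^{\nu-b}V'$ for all $\nu$;
\item[(c)] $V'^{\,\mathrm{sat}}\cap J^bF_0\subseteq V'$;
\item[(d)] $\ker d_1'/\im d_2'$ is torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
Graded submodules of the $F_i$ are $J$-adically closed, by Krull's intersection theorem in each degree. The homology at $F_1$ is finitely generated, so it is killed by one power of $J$. The Artin--Rees lemma therefore gives an $h\ge1$ such that
\begin{align}
V\cap J^\nu F_0&\subseteq d_1(J^{\nu-h}F_1)\qquad\text{for all }\nu,\label{ar1}\\
\ker d_1\cap J^\nu F_1&\subseteq d_2(J^{\nu-h}F_2)\qquad\text{for }\nu\ge h.\label{ar2}
\end{align}
Assume that $N_0>h$. We claim that
\begin{equation}\label{improve}
z\in J^hF_1\ \text{ and }\ d_1'z\in J^\nu F_0\quad\Longrightarrow\quad z\in\im d_2'+J^{\max(h,\nu-h)}F_1.
\end{equation}
Indeed, suppose that $z\in J^iF_1$ with $h\le i<\nu-h$. Then $d_1z=d_1'z+(d_1-d_1')z$ lies in $J^{i+h+1}F_0$. By \eqref{ar1} we have $d_1z=d_1z_1$ with $z_1\in J^{i+1}F_1$. By \eqref{ar2} we have $z-z_1=d_2z_2$ with $z_2\in J^{i-h}F_2$. Hence
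\[z-d_2'z_2=z_1+(d_2-d_2')z_2\in J^{i+1}F_1.\]
This element has the same image under $d_1'$ as $z$. Repeating the step proves \eqref{improve}.

If $z\in J^hF_1\cap\ker d_1'$, then \eqref{improve} applies for every $\nu$, so $z\in\im d_2'$. This proves (d).

Put $W=J^hV$ and $W'=J^hV'$. By \eqref{improve}, an element of $W'\cap J^\nu F_0$ has the form $d_1'z$ with $z\in J^{\max(h,\nu-h)}F_1$. In particular
\begin{equation}\label{arW}
W'\cap J^\nu F_0\subseteq J^{\nu-h}V'.
\end{equation}
Moreover $d_1z\in W$ and $d_1z-d_1'z\in J^{\nu+1}F_0$, so $\ini(W')\subseteq\ini(W)$. Since \eqref{improve} also holds for the unperturbed complex, the opposite inclusion follows in the same way.

Thus $\gr(F_0/W')=\gr(F_0/W)$ is a finitely generated $\gr S$-module that does not depend on $d'$. Its elements killed by a power of $\bigoplus_{\nu>0}J^\nu S/J^{\nu+1}S$ form a finitely generated submodule. This submodule vanishes in all $J$-adic degrees at least $b$, for some $b\ge h$. A nonzero torsion element of $J^b(F_0/W')$ would have an initial form lying in it, of degree at least $b$. There is therefore no such element. As $V'^{\,\mathrm{sat}}=W'^{\,\mathrm{sat}}$, we conclude that
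\[V'^{\,\mathrm{sat}}\cap J^bF_0\subseteq W'.\]
This proves (c). It also shows that $V'\cap J^\nu F_0=W'\cap J^\nu F_0$ for $\nu\ge b$, and likewise for $V$ and $W$. Now (b) follows from \eqref{arW}, being trivial for $\nu<b$, and (a) follows in degrees at least $b$. Finally take $N_0=b+1$. Then $V+J^{N_0}F_0=V'+J^{N_0}F_0$, and Proposition \ref{basic}(1) gives (a) in the remaining degrees.
\end{proof}

\end{document}
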